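\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the classification of separated solutions\\ of the incompressible 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saleva and Tuomela showed that plane Euler flows whose Lagrangian map is a sum of at most four products of a function of time and a function of the labels fall into four families. We give a short proof of this theorem. With at most four terms, either a velocity component is affine in the position, or the acceleration is affine in the position and the velocity. Comparing coefficients then leads either to a wave on a linear flow or, in a rotating frame, to the equation $\varphi''=\kappa\varphi$. The three signs of the constant $\kappa$ give the other three families.
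\end{abstract}

\section{Introduction}

In the Lagrangian description a plane flow is a map $\varphi(z,t)$ that gives the position at time $t$ of the particle labelled $z$. The classical solutions of Gerstner and Kirchhoff have the separated form $\varphi=A(t)v(z)$, where $A$ is a $2\times k$ matrix. So do the solutions found by Abrashkin and Yakubovich \cite{AY}, and those studied later by means of harmonic maps \cite{AC,CM} and of overdetermined PDE \cite{MT}.

Saleva and Tuomela \cite{ST} determined all such solutions for $k\le4$ and found four families. Their proof starts from the linear constraints satisfied by the minors of $dv$. For $k=4$ they bring pairs of constraints to four normal forms and discard one of these. They exclude every other number of constraints, in one case by computer algebra. Finally they normalize and solve three different systems of ODE for $A$. Their later papers \cite{ST2,ST3} build on this case analysis, and we know of no other proof.

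The proof below uses neither the minors nor any normal form for $A$. Its unknowns are the vorticity and the rate of strain, for which the hypothesis $k\le4$ gives a quadratic relation and an affine evolution equation. In the generic case we take the imaginary part of the relation and then its time derivative. This shows that in a uniformly rotating frame
\[
\varphi''=\kappa\varphi ,\qquad \kappa\ \text{a real constant},
\]
which settles the time dependence of three families at once. The degenerate case gives the remaining family, and includes $k=2$ and $k=3$. As in \cite{ST} the result is local in the labels, and the case $k>4$ is left open.

Several ingredients are well known. Complex Lagrangian coordinates were used in \cite{AY}, and the Euler equations were treated as equations for $d\varphi$ in \cite{YZ}. Formula \eqref{acc} is a form of the usual evolution equation for the velocity gradient, and its first coefficient is, up to a factor, the Okubo--Weiss parameter \cite{W}. Flows with pressure proportional to $|x|^2$, whose particle paths obey a linear equation, were studied in three dimensions by Chupakhin \cite{Ch}. Those of Section 5 correspond to the classical Monge--Amp\`ere equation with constant right hand side; see \cite{BRR} for this equation in fluid mechanics. The first family consists of Kelvin waves on a linear flow, as in \cite{CC}. Our contribution is the reduction in Sections 3 and 4. No result of the cited papers is used in the proofs.

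Section 2 puts the Euler equations in a convenient form. Section 3 states the theorem and treats the first family. For $k=4$ we find the time dependence in Section 4 and the spatial dependence in Section 5. In Section 6 we compute the vorticities and compare the families.

\section{Preliminaries}

\subsection{Notation}

We identify $\mathbb R^2$ with $\mathbb C$ and write $z=z_1+iz_2$ and $\varphi=\varphi^1+i\varphi^2$. The labels range over a domain $D$ and time over an open interval $I$. All maps are smooth. A prime denotes the time derivative, or the derivative of a function of one variable. The operators $d$, $\partial_1$ and $\partial_2$ act on the labels only. We put $J=\det(d\varphi)$, so that
\[
d\varphi\wedge d\bar\varphi=-2i\,d\varphi^1\wedge d\varphi^2=-2iJ\,dz_1\wedge dz_2 ,
\]
and we always assume that $J\ne0$.

\subsection{Euler equations}

The map $\varphi$ locally defines a velocity field $u$ by $\varphi'=u(\varphi,t)$. We call $\varphi$ a \emph{solution} if, with some locally defined pressure $p$,
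\[
u_t+u\nabla u+\nabla p=0,\qquad \nabla\cdot u=0 .
\]
Equivalently, $u$ is divergence free and its vorticity $\zeta=\partial u^2/\partial x_1-\partial u^1/\partial x_2$ is constant along particle paths.

Since $d\varphi$ and $d\bar\varphi$ are independent at each point, there are unique complex functions $\omega$ and $\sigma$ on $D\times I$ with
\begin{equation}\label{vel}
d\varphi'=i\omega\,d\varphi+\sigma\,d\bar\varphi .
\end{equation}
By the chain rule $2i\omega=2\,\partial u/\partial x=\nabla\cdot u+i\zeta$, where $x=x_1+ix_2$, and $\sigma=\partial u/\partial\bar x$ is the rate of strain. Hence
\begin{center}
\emph{$\varphi$ is a solution if and only if $\omega$ is real and independent of $t$.}
\end{center}
In that case $\zeta=2\omega$ and $J'=0$. For any $\varphi$, the wedge product of \eqref{vel} with $d\bar\varphi$ gives
\begin{equation}\label{vort}
2\omega J=\partial_1\varphi'\,\partial_2\bar\varphi-\partial_2\varphi'\,\partial_1\bar\varphi .
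\end{equation}

Now let $\varphi$ be a solution. Applying $\partial_t$ and $d$ to \eqref{vel}, we get respectively
\begin{gather}
d\varphi''=\big(|\sigma|^2-\omega^2\big)\,d\varphi+\sigma'\,d\bar\varphi ,\label{acc}\\
i\,d\omega\wedge d\varphi+d\sigma\wedge d\bar\varphi=0 .\label{closed}
\end{gather}

\begin{lemma}\label{tangent}
Suppose that $d\sigma=m\,d\omega$ and $d\omega\neq0$ at some point. Let $X$ be a real vector with $d\omega(X)=0$, and let $e=d\varphi(X)$. Then $ie+m\bar e=0$. In particular $|m|=1$.
\end{lemma}
\begin{proof}
Equation \eqref{closed} reads $d\omega\wedge(i\,d\varphi+m\,d\bar\varphi)=0$. Contract it with $X$, and note that $e\ne0$ if $X\ne0$.
\end{proof}

As in \cite{ST}, we regard $\varphi$ as \emph{equivalent} to
\[
e^{i(c_1t+c_0)}\varphi(\psi(z),t)+b(t),
\]
where $c_0$ and $c_1$ are real constants, $\psi$ is a change of labels and $b$ is arbitrary. Apart from composition with $\psi$, the effect on \eqref{vel} is
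\begin{equation}\label{rot}
\omega\mapsto\omega+c_1,\qquad \sigma\mapsto e^{2i(c_1t+c_0)}\sigma .
\end{equation}
Thus a map equivalent to a solution is a solution.

\section{General formulation of the problem}

We study solutions of the form
\begin{equation}\label{sep}
\varphi(z,t)=A(t)v(z),\qquad A(t)\in\mathbb R^{2\times k},\quad v:D\to\mathbb R^k .
\end{equation}
The four families of \cite{ST} are the Kirchhoff, elliptic (Gerstner), hyperbolic and parabolic types:
\begin{align}
\varphi&=e^{i\theta}\Big(r\big(z_1+a_1z_2+a_2f(z_2)\big)+iz_2/r\Big),
\quad a_1'=\frac{2\theta'}{r^2},\quad a_2'=-\frac1{r^2},\tag{K}\\
\varphi&=z+e^{i\mu t}f(z),\quad \partial f/\partial z=0,\tag{E}\\
\varphi&=\big(e^{ct}z_1+e^{-ct}f_2(z_2),\ e^{-ct}z_2+e^{ct}f_1(z_1)\big),\tag{H}\\
\varphi&=\big(tz_1+z_2,\ tf_1(z_1)+z_2f_1'(z_1)+f_2(z_1)\big).\tag{P}
\end{align}
Here $r>0$, $\theta$, $a_1$ and $a_2$ are real functions of $t$, and $\mu$ and $c$ are nonzero real constants. In (E) the function $f$ is antiholomorphic, that is, an anti CR map in the terminology of \cite{ST}. Elsewhere $f$, $f_1$ and $f_2$ are arbitrary real functions.

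\begin{theorem}[Saleva and Tuomela]\label{main}
The maps (K), (E), (H) and (P) are solutions wherever $J\neq0$. Conversely, let $\varphi$ be a solution of the form \eqref{sep}.
\begin{enumerate}
\item If $k\le3$, every point of $D$ has a neighbourhood $U$ such that $\varphi$ is equivalent on $U\times I$ to a map (K). If $k=2$, one can take $f$ linear.
\item If $k=4$, every point of an open dense subset of $D$ has a neighbourhood $U$ such that $\varphi$ is equivalent on $U\times I$ to a map (K), (E), (H) or (P).
\end{enumerate}
\end{theorem}

The restriction to an open dense set is implicit in the local analysis of \cite{ST}. An example in Section 6 shows that it is necessary. That the four maps are solutions is also checked there. Until then, $\varphi$ denotes a solution of the form \eqref{sep} with $k\le4$. This form enters the proof through the following observation.

\begin{lemma}\label{alt}
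Fix $t$. Either there are complex constants $m$ and $n$ such that on $D$
\begin{equation}\label{line}
\sigma=m\omega+n ,
\end{equation}
or there are complex constants $\alpha,\beta,\gamma,\delta$ such that on $D$
\begin{equation}\label{quad}
|\sigma|^2-\omega^2=\alpha+i\gamma\omega+\delta\bar\sigma,\qquad
\sigma'=\beta+\gamma\sigma-i\delta\omega .
\end{equation}
If $k\le3$, then \eqref{line} holds.
\end{lemma}
\begin{proof}
The real and imaginary parts of $d\varphi$, $d\varphi'$ and $d\varphi''$ lie in the real vector space spanned by $dv^1,\dots,dv^k$.

Suppose that the four parts of $d\varphi$ and $d\varphi'$ are linearly dependent, as they must be if $k\le3$. Then $\Re(\bar b\,d\varphi')=\Re(\bar a\,d\varphi)$ for complex constants $a$ and $b$, not both zero, and $b\neq0$ because $J\ne0$. Comparing the coefficients of $d\bar\varphi$ by means of \eqref{vel} gives $\bar b\sigma-ib\omega=a$, which is \eqref{line}.

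Otherwise these four forms are a basis of the space, so that
\[
d\varphi''=\alpha\,d\varphi+\beta\,d\bar\varphi+\gamma\,d\varphi'+\delta\,d\bar\varphi' .
\]
Substituting \eqref{vel} and \eqref{acc} and comparing coefficients gives \eqref{quad}.
\end{proof}

\subsection{Cases $k=2$ and $k=3$}

\begin{lemma}\label{kelvin}
Suppose that $\sigma=m(t)\omega+n(t)$ on $U\times I$, where $U\subset D$ is open. Then near every point of $U$ the solution is equivalent, for all $t\in I$, to a map (K) with $f'=\zeta$.
\end{lemma}
\begin{proof}
Fix $t_0\in I$ and use the positions at time $t_0$ as labels. Shrinking $U$, we may suppose that it is a disc. If $\omega$ is not constant on $U$, choose $z^*\in U$ with $d\omega(z^*)\ne0$, and rotate the labels so that $\partial_1\omega(z^*)=0$. Otherwise choose any $z^*\in U$. In both cases $J=1$, and at time $t_0$ the vectors $\partial_1\varphi$ and $\partial_2\varphi$ are constant and orthonormal.

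Let $e(t)=\partial_1\varphi(z^*,t)$. The expression
\[
i\omega e+\sigma\bar e=\omega\,(ie+m\bar e)+n\bar e
\]
does not depend on $z$, because either $\omega$ is constant or $ie+m\bar e=0$ by Lemma \ref{tangent}. So by \eqref{vel}, for each $z$ both $e$ and $\partial_1\varphi(z,\cdot)$ solve the linear ODE $Y'=i\omega Y+\sigma\bar Y$. They agree at $t_0$, and hence $\partial_1\varphi=e(t)$ everywhere.

Write $e=re^{i\theta}$. Since $J=1$ and $\partial_1\partial_2\varphi=0$,
\[
\partial_2\varphi=e^{i\theta}(rq+i/r)
\]
for a real function $q(z_2,t)$ that vanishes at $t_0$. Formula \eqref{vort} becomes
\begin{equation}\label{q}
2\omega=2\theta'-r^2q' .
\end{equation}
Thus $\zeta=2\omega$ depends only on $z_2$, and $q=a_1+a_2\zeta$, where the $a_j$ are as in (K) and vanish at $t_0$. Integrating $d\varphi$ gives (K), up to a term $b(t)$.
\end{proof}

Lemmas \ref{alt} and \ref{kelvin} prove part 1 of Theorem \ref{main}. Indeed, if $k=2$ then $u=A'A^{-1}x$, so $f'=\zeta$ is constant.

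\section{Case $k=4$, the time dependence}

Call a time $t$ \emph{generic} if the functions $1$, $\omega$, $\Re\sigma$ and $\Im\sigma$ are linearly independent on $D$ at that time. Independence can be tested at four points, so the generic times form an open set. By \eqref{rot}, equivalent solutions have the same generic times.

\begin{lemma}\label{generic}
If some time is generic, then $\varphi$ is equivalent on $D\times I$ to a solution of $\varphi''=\kappa\varphi$, where $\kappa$ is a real constant.
\end{lemma}
\begin{proof}
Let $I_0$ be a component of the set of generic times. For $t\in I_0$ the relation \eqref{line} is impossible, so \eqref{quad} holds. The imaginary part of its first equation is
\[
0=\Im\alpha+\omega\Re\gamma+\Im(\delta\bar\sigma).
\]
By independence, $\alpha$ is real, $\delta=0$, and $\gamma=i\lambda$ with $\lambda$ real. Thus
\[
|\sigma|^2=\omega^2-\lambda\omega+\alpha,\qquad \sigma'=\beta+i\lambda\sigma .
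\]
Evaluating the first equation at two points with different values of $\omega$ shows that $\lambda$ and $\alpha$ are smooth in $t$. Differentiating it and using the second, we get
\[
2\Re(\beta\bar\sigma)=\alpha'-\lambda'\omega .
\]
By independence again, $\beta=0$, and $\lambda$ and $\alpha$ are constant on $I_0$.

Replace $\varphi$ by $e^{-i\lambda t/2}\varphi$. By \eqref{rot} we now have on $I_0$
\[
\sigma'=0,\qquad |\sigma|^2-\omega^2=\kappa,\qquad\text{where }\kappa=\alpha-\lambda^2/4 .
\]
Since $\omega$ and $\sigma$ are independent of $t\in I_0$, an endpoint of $I_0$ lying in $I$ would be generic. Hence $I_0=I$. Now \eqref{acc} says that $d(\varphi''-\kappa\varphi)=0$. Subtracting from $\varphi$ the path of one particle gives $\varphi''=\kappa\varphi$.
\end{proof}

The other times lead back to \eqref{line}.

\begin{lemma}\label{degenerate}
Let $U\subset D$ be a connected open set on which $d\omega$ vanishes nowhere or everywhere. If $t$ is not generic, then \eqref{line} holds on $U$ at time $t$.
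\end{lemma}
\begin{proof}
By Lemma \ref{alt} we may assume \eqref{quad}. As $t$ is not generic, the map $G=(\omega,\sigma):U\to\mathbb R\times\mathbb C$ takes its values in a plane
\[
a\omega+\Re(\bar b\sigma)=\text{constant},\qquad (0,0)\ne(a,b)\in\mathbb R\times\mathbb C .
\]
If $dG$ had rank two somewhere, the image of $G$ would contain an open piece of this plane, and therefore a segment along which $\omega$ is constant. By \eqref{quad}, $|\sigma|^2$ would be affine along that segment, which is impossible. So $dG$ has rank at most one.

If $d\omega=0$ on $U$, then $d\sigma$ is a complex multiple of $d\bar\varphi$ by \eqref{closed}. A nonzero multiple has rank two, so $\sigma$ is constant on $U$.

If $d\omega$ vanishes nowhere, then $d\sigma=m\,d\omega$ for a continuous function $m$. The equation of the plane gives $a+\Re(\bar bm)=0$, so $b\neq0$ and $m$ lies on a fixed line. By Lemma \ref{tangent} it also lies on the unit circle. This leaves at most two values, so $m$ is constant on $U$ and \eqref{line} follows.
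\end{proof}

\section{Case $k=4$, the spatial dependence}

\begin{lemma}\label{normal}
Let $\varphi$ be a solution with $\varphi''=\kappa\varphi$. If $\kappa<0$ or $\kappa>0$, then near every point it is equivalent to a map (E) or (H), respectively. If $\kappa=0$, it is equivalent to a map (P) near every point where $d\varphi'\ne0$.
\end{lemma}
\begin{proof}
We solve the ODE, with coefficients $w(z)$ and $y(z)$, and use that $J$ is nonzero and independent of $t$.

\emph{Case $\kappa=-\nu^2<0$.} Here $\varphi=e^{i\nu t}w+e^{-i\nu t}y$. The coefficient of $e^{-2i\nu t}$ in $d\varphi\wedge d\bar\varphi$ must vanish, so $dy\wedge d\bar w=0$ and $J=\det(dw)+\det(dy)$. Changing the sign of $\nu$ exchanges $w$ and $y$, so we may assume that $\det(dw)\ne0$ at the given point. Take $z=w$ as the label. Then $\partial y/\partial z=0$, and $e^{-i\nu t}\varphi$ is (E) with $\mu=-2\nu$.

\emph{Case $\kappa=c^2>0$.} Here $\varphi=e^{ct}w+e^{-ct}y$, and
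\[
d\varphi^1\wedge d\varphi^2=e^{2ct}dw^1\wedge dw^2+B+e^{-2ct}dy^1\wedge dy^2,\quad
B=dw^1\wedge dy^2+dy^1\wedge dw^2 .
\]
So $dw^1\wedge dw^2=dy^1\wedge dy^2=0$ and $B\ne0$. Changing the sign of $c$ if necessary, we may assume that $dw^1\wedge dy^2\neq0$ at the given point. In the labels $(z_1,z_2)=(w^1,y^2)$ we get $w^2=f_1(z_1)$ and $y^1=f_2(z_2)$, which is (H).

\emph{Case $\kappa=0$.} Here $\varphi=tw+y$ and, with the same $B$,
\[
d\varphi^1\wedge d\varphi^2=t^2dw^1\wedge dw^2+tB+dy^1\wedge dy^2 .
\]
So $dw^1\wedge dw^2=B=0$ and $dy^1\wedge dy^2\ne0$. Since $dw\neq0$ at the given point, after a constant rotation $dw^1\ne0$ there. Then locally $w^2=f_1(w^1)$, and $B=0$ says that $dy^2-f_1'\,dy^1$ is a multiple of $dw^1$. Wedging with $dy^1$ shows that $dy^1\wedge dw^1\ne0$. In the labels $(z_1,z_2)=(w^1,y^1)$ we get $\partial_2y^2=f_1'(z_1)$, which integrates to (P).
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
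For any continuous form, the points near which it vanishes nowhere or everywhere form an open dense set.

If no time is generic, apply this remark to $d\omega$. Near each point of the resulting set, Lemmas \ref{degenerate} and \ref{kelvin} give (K).

If some time is generic, Lemmas \ref{generic} and \ref{normal} give (E) or (H) near every point, unless $\kappa=0$. In that case apply the remark to $d\varphi'$, which is independent of $t$. Where $d\varphi'\ne0$ we get (P). Where it vanishes identically we have $\omega=\sigma=0$, and Lemma \ref{kelvin} gives (K).
\end{proof}

\section{Vorticity}

Substituting the four maps into \eqref{vort} gives the following table; for (K) this is the computation \eqref{q}.
\[
\begin{array}{ccc}
\toprule
 & J & 2\omega J\\
\midrule
\text{(K)} & 1 & f'(z_2)\\
\text{(E)} & 1-|\partial f/\partial\bar z|^2 & -2\mu\,|\partial f/\partial\bar z|^2\\
\text{(H)} & 1-f_1'f_2' & 2c\,(f_1'+f_2')\\
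\text{(P)} & -z_2f_1''-f_2' & 1+(f_1')^2\\
\bottomrule
\end{array}
\]
In each case $\omega$ is real and independent of $t$. So these maps are solutions, with $\zeta=2\omega$, and the proof of Theorem \ref{main} is complete. (In the arXiv version of \cite{ST} the last three vorticities are printed with the opposite sign, and the last one lacks the term $1$. The classification is not affected.)

The same quantities show that the families are different. This remains true if reflections are allowed, since $\varphi\mapsto\bar\varphi$ replaces $(\omega,\sigma)$ by $(-\omega,\bar\sigma)$.

\begin{lemma}\label{distinct}
A solution with nonconstant vorticity is equivalent to members of at most one of the families (E), (H), (P). A member of one of these for which $dv^1,\dots,dv^4$ are linearly independent is not equivalent to a map (K).
\end{lemma}
\begin{proof}
After multiplication by $e^{-i\mu t/2}$ in case (E), the three maps satisfy $\varphi''=\kappa\varphi$ with $\kappa=-\mu^2/4$, $c^2$ and $0$, respectively. By \eqref{acc} and \eqref{rot}, any equivalent solution satisfies
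\[
|\sigma|^2=(\omega-\omega_0)^2+\kappa
\]
for some constant $\omega_0$. If $\omega$ is not constant, this relation determines $\kappa$.

Next, let $N$ be the dimension of the span of the real and imaginary parts of $d\varphi$ and $d\varphi'$ at a fixed time. It is invariant under equivalence, and $N\le3$ for (K). In the other families $v$ can be recovered linearly from $\varphi$ and $\varphi'$, so $N=4$ when the $dv^j$ are independent.
\end{proof}

Nor is (K) contained in the other families. In those $|\sigma|$ is independent of time, whereas (K) with $\theta=f=0$ has $|\sigma|=|r'/r|$.

We end with the example announced in Section 3. On the half plane $z_1>0$ let
\[
\varphi=z+t\,(3s^2+2is^3),\qquad s=z_2/z_1 .
\]
Then $J=1$ and $\varphi''=0$, so this is a solution with $k=4$ and constant pressure. On every open set $N=4$, and $\zeta=-6s(1+s^2)/z_1$ is not constant. By the proof of Lemma \ref{distinct}, the only possible local form is (P). But $\sigma=0$ on the line $z_2=0$, while the table shows that $|\sigma|=|\omega|\neq0$ for (P). Hence none of the four forms holds near a point of this line.

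\end{document}
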